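\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\title[Lifting MC Elements]{Lifting MC Elements in Pronilpotent DG Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{DG Lie algebras, L-infinity morphisms, Deligne groupoid, Goldman-Millson theorem.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
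\newcommand{\sg}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\MC}{\opn{MC}}
\newcommand{\MCb}{\overline{\opn{MC}}}
\newcommand{\cur}{\opn{cur}}
\newcommand{\ad}{\opn{ad}}
\newcommand{\Ad}{\opn{Ad}}
\newcommand{\gr}{\opn{gr}}
\newcommand{\Delr}{\mathbf{Del}^{\mathrm{r}}}
\newcommand{\Deltwo}{\mathbf{Del}^{2}}

\begin{document}

\begin{abstract}
We give a short proof of Yekutieli's theorems on quasi-isomorphisms of
unbounded pronilpotent DG Lie algebras. An L-infinity quasi-isomorphism is
bijective on gauge classes of Maurer-Cartan elements, and a DG Lie
quasi-isomorphism induces an equivalence of reduced Deligne groupoids and a weak
equivalence of Deligne $2$-groupoids. The proof rests on one relative lifting
lemma, obtained by successive approximation in a mapping cone. Over the base
field this lemma gives surjectivity, and over the polynomial forms on an
interval it gives injectivity.
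\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\K$ be a field of characteristic $0$, and let $(R, \m)$ be a {\em parameter
algebra}, namely a commutative noetherian complete local $\K$-algebra with
residue field $\K$. From a DG Lie algebra $\g$ over $\K$ one forms the
$\m$-adically completed tensor product $\m \hot \g$. Its Maurer-Cartan (MC)
elements are acted on by the gauge group $\exp(\m \hot \g^0)$, and
$\MCb(\g, R)$ denotes the set of orbits. This set is refined by the {\em reduced
Deligne groupoid} $\Delr(\g, R)$ and by the {\em Deligne $2$-groupoid}
$\Deltwo(\g, R)$, both recalled in Section \ref{sec:grpd}.

Goldman and Millson \cite{GM}, following Deligne, proved that the Deligne
groupoid is invariant under quasi-isomorphisms when $R$ is artinian and the DG
Lie algebras are nonnegatively graded. Yekutieli \cite{Ye} extended this in
three theorems, which we reprove here. No boundedness or finiteness is assumed
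of $\g$ and $\h$, unless stated.

\begin{thm} \label{thm:A}
For every parameter algebra $R$, a DG Lie algebra quasi-isomorphism
$\g \to \h$ induces an equivalence $\Delr(\g, R) \to \Delr(\h, R)$.
\end{thm}

A DG Lie algebra is of {\em quasi quantum type} if it admits a quasi-isomorphism
to a DG Lie algebra concentrated in degrees $\geq -1$.

\begin{thm} \label{thm:B}
Suppose that $R$ is artinian, or that $\g$ and $\h$ are of quasi quantum type.
Then a DG Lie algebra quasi-isomorphism $\g \to \h$ induces a weak equivalence
$\Deltwo(\g, R) \to \Deltwo(\h, R)$.
\end{thm}

\begin{thm} \label{thm:C}
For every parameter algebra $R$, an $\mathrm{L}_{\infty}$ quasi-isomorphism
$\Phi : \g \to \h$ induces a bijection $\MCb(\g, R) \to \MCb(\h, R)$.
\end{thm}

These are obtained from Theorems \ref{thm:red}, \ref{thm:two} and \ref{thm:main}
respectively, using Example \ref{exa:param}. We prove Theorem \ref{thm:C} first;
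the other two then require only a look at automorphism groups.

Here is the idea. Given an MC element $\chi$ in the target, we solve the system
\[ \d \om + \tfrac{1}{2} [\om, \om] = 0 , \qquad
\Phi_*(\om) = e^{-\ga} \cdot \chi \]
for $\om$ and $\ga$ together. Its linear part is the differential of an acyclic
mapping cone, so successive approximation converges to a solution. This is
surjectivity. Now let $\chi$ depend on a parameter $t$, and suppose that
solutions $\om_0, \om_1$ are given at $t = 0, 1$. Start the same approximation
from the straight line $(1-t) \om_0 + t \om_1$. The errors vanish at the
endpoints, so the corrections can be chosen to vanish there too, and the limit
is a homotopy from $\om_0$ to $\om_1$. This is injectivity. Finally, homotopic
MC elements are gauge equivalent, by surjectivity for the inclusion of the
constant paths.

Let us compare this with earlier proofs. In \cite{Ye} surjectivity and
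injectivity are treated by separate obstruction arguments over artinian rings,
followed by a passage to the limit. The $\mathrm{L}_{\infty}$ case is then
reduced to the strict one by the bar-cobar construction and results of Hinich.
Kontsevich's argument in the nilpotent case \cite[Section 4]{Ko} uses minimal
models. Dolgushev and Rogers \cite{DR} prove a more general theorem, covering
filtered $\mathrm{L}_{\infty}$ algebras and all homotopy groups. Their
injectivity argument on $\pi_0$ is an induction of its own, which builds three
linked sequences and needs both the rectification of homotopies and the
composition of infinitely many of them. Robert-Nicoud \cite{RN} obtains a weaker
statement from a model structure. Berglund's short argument
\cite[Lemma 2.2]{Be} gives injectivity for strict surjective morphisms. The proof
below contains one induction (Lemma \ref{lem:approx}), and uses none of these
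results.

Several ingredients are borrowed. The closest source is Manetti
\cite[Section 2]{Mn}, who treats pairs $(\om, e^{\ga})$ and locates their
obstructions in the mapping cone, for strict morphisms over artinian rings with
$\chi = 0$. The verification of condition (b) in Lemma \ref{lem:lift} extends his
calculation. The statement of that lemma imitates the homotopy extension and
lifting property in topology \cite[Chapter 10]{Ma}. Lemma \ref{lem:homotopy} is
the theorem of Schlessinger and Stasheff \cite{SS}; deriving it from an
invariance statement is an idea found in \cite[Section 8]{Ye} and in \cite{Be}.
Section \ref{sec:grpd} follows the outline of \cite{Ye}. Our contribution is the
relative lifting lemma, and the observation that it makes a separate injectivity
argument unnecessary.

\section{Some Facts about Complete DG Lie Algebras}

This section contains definitions and standard identities. Tensor products are
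over $\K$, and inverse limits of complexes are taken degreewise.

\begin{dfn}
A {\em complete complex} is a complex $V$ of $\K$-modules with subcomplexes
$V = F^1 V \supset F^2 V \supset \cdots$, such that
$V = \varprojlim V / F^n V$. We write $\gr^n V := F^n V / F^{n+1} V$. A {\em
complete DG Lie algebra} is a DG Lie algebra $L$ with such a filtration,
satisfying $[F^i L, F^j L] \subset F^{i+j} L$.
\end{dfn}

Let $L$ be a complete DG Lie algebra. For $\om \in L^1$ put
\[ \cur(\om) := \d \om + \tfrac{1}{2} [\om, \om] , \qquad
\d_{\om} := \d + \ad(\om) . \]
The set of MC elements is $\MC(L) := \{ \om \in L^1 \mid \cur(\om) = 0 \}$.
The gauge group $\exp(L^0)$ consists of the symbols $e^{\ga}$, $\ga \in L^0$,
multiplied by the Campbell-Baker-Hausdorff series.

To describe its action, adjoin to $L$ an element $\delta$ of degree $1$, with
$[\delta, x] = \d x$ and $[\delta, \delta] = 0$. The gauge group acts on the
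resulting graded Lie algebra by the automorphisms
$\Ad(e^{\ga}) := e^{\ad(\ga)}$, and $g \cdot \om$ is defined by
$\delta + g \cdot \om = \Ad(g)(\delta + \om)$. Explicitly,
\begin{equation} \label{eqn:gauge}
e^{\ga} \cdot \om = \om - \sum_{k \geq 0}\, \tfrac{1}{(k+1)!}
\ad(\ga)^k (\d_{\om} \ga) .
\end{equation}
We have $\cur(\om) = \frac{1}{2} [\delta + \om, \delta + \om]$ and
$\d_{\om} = \ad(\delta + \om)$. Hence the action preserves $\MC(L)$, and
$\Ad(g) \circ \d_{\om} = \d_{g \cdot \om} \circ \Ad(g)$. The Jacobi identity
gives $\d_{\om}^2 = 0$ for $\om \in \MC(L)$, and
\begin{equation} \label{eqn:bianchi}
\d (\cur(\om)) = - [\om, \cur(\om)] \quad \text{for all } \om \in L^1 .
\end{equation}
The set of gauge classes of MC elements is denoted by $\MCb(L)$.

An {\em $\mathrm{L}_{\infty}$ morphism} $\Phi : L \to M$ is a homomorphism of
unital DG coalgebras between the bar constructions $\opn{Sym}(L[1])$ and
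$\opn{Sym}(M[1])$. It is determined by its Taylor coefficients
$\phi_j : \opn{Sym}^j(L[1]) \to M[1]$, $j \geq 1$. A DG Lie algebra homomorphism
is the case where $\phi_j = 0$ for $j \geq 2$.

\begin{dfn}
An $\mathrm{L}_{\infty}$ morphism $\Phi : L \to M$ of complete DG Lie algebras
is {\em filtered} if
$\phi_j(F^{n_1} L \cdots F^{n_j} L) \subset F^{n_1 + \cdots + n_j} M$
for all $j$ and $n_1, \ldots, n_j$. It is a {\em filtered quasi-isomorphism} if
in addition $\gr^n \phi_1$ is a quasi-isomorphism for every $n$.
\end{dfn}

\begin{exa} \label{exa:param}
For a parameter algebra $(R, \m)$, filter
$\m \hot \g = \varprojlim\, (\m / \m^n) \ot \g$ by the kernels of the projections
to $(\m / \m^n) \ot \g$. This is a complete DG Lie algebra, with
$\gr^n = (\m^n / \m^{n+1}) \ot \g$. The continuous $R$-multilinear extension of
an $\mathrm{L}_{\infty}$ quasi-isomorphism $\g \to \h$ is therefore a filtered
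quasi-isomorphism $\m \hot \g \to \m \hot \h$. By definition
$\MCb(\g, R) = \MCb(\m \hot \g)$.
\end{exa}

For a filtered $\Phi$ and $\om \in L^1$ let
$\Phi_*(\om) := \sum_{j \geq 1} \frac{1}{j!} \phi_j(\om^j) \in M^1$.
Evaluated on $\om^j$, the compatibility of $\Phi$ with the differentials reads
\[ \d \phi_j(\om^j) + \tfrac{1}{2} \sum_{k=1}^{j-1} \tbinom{j}{k}
[\phi_k(\om^k), \phi_{j-k}(\om^{j-k})] =
j\, \phi_j(\om^{j-1} \, \d \om) +
\tbinom{j}{2} \phi_{j-1}(\om^{j-2} \, [\om, \om]) . \]
Dividing by $j!$ and summing over $j$, we get
\begin{equation} \label{eqn:curv}
\cur(\Phi_*(\om)) = \sum_{j \geq 0}\, \tfrac{1}{j!}
\phi_{j+1} \bigl( \om^j \cur(\om) \bigr)
\quad \text{for all } \om \in L^1 .
\end{equation}
In particular $\Phi_*$ maps $\MC(L)$ to $\MC(M)$.

Lastly we need extension of scalars. Let $A$ be a commutative DG $\K$-algebra
and $I \subset A$ a DG ideal, possibly $A$ itself. Put
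$L_I := \varprojlim\, I \ot (L / F^n L)$, filtered by the kernels of the
projections. Then $\gr^n L_I = I \ot \gr^n L$. Moreover $L_I$ is the kernel of
the homomorphism of complete DG Lie algebras $L_A \to L_{A/I}$, with the induced
filtration. A filtered $\Phi$ extends $A$-multilinearly to a filtered
$\mathrm{L}_{\infty}$ morphism $L_A \to M_A$, which we also call $\Phi$. The
operations $\cur$ and $\Phi_*$, and the gauge action, commute with the maps
induced by DG algebra homomorphisms $A \to B$.

\section{Lifting MC Elements}

The first lemma is a form of Hensel's lemma.

\begin{lem} \label{lem:approx}
Let $(C, \pa)$ be a complete complex such that every $\gr^n C$ is acyclic. Let
$E : C^i \to C^{i+1}$ be a function satisfying, for all $x \in C^i$ and
$n \geq 1$\textup{:}
\begin{enumerate}
\item[\textup{(a)}] If $y \in F^n C^i$, then
$E(x + y) \equiv E(x) + \pa y \bmod F^{n+1} C$.
\item[\textup{(b)}] If $E(x) \in F^n C$, then $\pa E(x) \in F^{n+1} C$.
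\end{enumerate}
Then $E(x) = 0$ for some $x \in C^i$.
\end{lem}

\begin{proof}
Put $x_1 := 0$, and suppose that $E(x_n) \in F^n C$. By (b) the class of
$E(x_n)$ in $\gr^n C$ is a cocycle, so there is $y_n \in F^n C^i$ with
$E(x_n) + \pa y_n \in F^{n+1} C$. By (a) the element $x_{n+1} := x_n + y_n$
satisfies $E(x_{n+1}) \in F^{n+1} C$. Let $x := \sum_n y_n$. Since
$x - x_n \in F^n C$, condition (a) gives $E(x) \in F^n C$ for every $n$.
\end{proof}

The {\em cone} of a homomorphism of complexes $\phi : V \to W$ is the complex $C$
with
\[ C^i := V^i \oplus W^{i-1} , \qquad \pa(u, v) := (\d u, \, \phi(u) - \d v) . \]
It is acyclic exactly when $\phi$ is a quasi-isomorphism.

\begin{lem}[Relative lifting] \label{lem:lift}
Let $\Phi : L \to M$ be a filtered quasi-isomorphism, and let $I$ be a DG ideal
of a commutative DG algebra $A$. Suppose $\chi \in \MC(M_A)$ and
$\al \in L_A^1$ satisfy
\[ \cur(\al) \in L_I \quad \text{and} \quad \Phi_*(\al) - \chi \in M_I . \]
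Then there exists $\om \in \MC(L_A)$ such that $\om - \al \in L_I$, and
$\Phi_*(\om)$ is gauge equivalent to $\chi$.
\end{lem}

\begin{proof}
Let $C$ be the cone of $\phi_1 : L_I \to M_I$. Then $\gr^n C$ is the cone of
$\mathrm{id}_I \ot \gr^n \phi_1$, which is acyclic because $\K$ is a field. For
$(\be, \ga) \in C^1 = L_I^1 \oplus M_I^0$ define
\[ E(\be, \ga) := \bigl( \cur(\al + \be), \
\Phi_*(\al + \be) - e^{-\ga} \cdot \chi \bigr) . \]
Reduced modulo $I$ this equals $(\cur(\al), \Phi_*(\al) - \chi)$, which is zero
modulo $I$ by assumption. So $E$ is a function $C^1 \to C^2$. A zero
$(\be, \ga)$ of $E$ yields the required element $\om := \al + \be$, so it
suffices to check the two conditions of Lemma \ref{lem:approx}.

\medskip \noindent
(a) By (\ref{eqn:gauge}), $E(\be, \ga)$ is the sum of a constant, the linear term
$(\d \be, \phi_1(\be) - \d \ga) = \pa(\be, \ga)$, and terms containing a bracket
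or some $\phi_j$ with $j \geq 2$. All arguments lie in $F^1$. Hence changing
$(\be, \ga)$ by an element of $F^n$ changes the terms of the last kind by
elements of $F^{n+1}$.

\medskip \noindent
(b) Suppose $(u, v) := E(\be, \ga)$ lies in $F^n C$. Write $\om := \al + \be$
and $\psi := e^{-\ga} \cdot \chi$, so that $u = \cur(\om)$,
$\Phi_*(\om) = \psi + v$ and $\cur(\psi) = 0$. Modulo $F^{n+1}$, formula
(\ref{eqn:bianchi}) gives $\d u = - [\om, u] \equiv 0$, and formula
(\ref{eqn:curv}) gives
\[ \phi_1(u) \equiv \cur(\psi + v) = \d v + [\psi, v] + \tfrac{1}{2} [v, v]
\equiv \d v . \]
Thus $\pa(u, v) \in F^{n+1} C$.
\end{proof}

When $I = A = \K$ the conditions on $\al$ are empty, and the lemma says:
\begin{equation} \label{eqn:onto}
\text{every } \chi \in \MC(M) \text{ is gauge equivalent to } \Phi_*(\om)
\text{ for some } \om \in \MC(L) .
\end{equation}

\section{$\mathrm{L}_{\infty}$ Quasi-isomorphisms and Gauge Classes}

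Let $\Om := \K[t] \oplus \K[t] \, \d t$ be the DG algebra of polynomial forms on
the line, and let $\sg_0, \sg_1 : \Om \to \K$ be the evaluations at $t = 0, 1$.
A {\em homotopy} from $\om_0$ to $\om_1$ is an element
$\om \in \MC(L_{\Om})$ with $\sg_i(\om) = \om_i$ for $i = 0, 1$.

\begin{lem} \label{lem:homotopy}
Two elements $\om_0, \om_1 \in \MC(L)$ are gauge equivalent if and only if there
is a homotopy from $\om_0$ to $\om_1$.
\end{lem}

\begin{proof}
If $\om_1 = e^{\ga} \cdot \om_0$, then $e^{t \ga} \cdot \om_0$, computed in
$L_{\Om}$, is a homotopy.

Conversely, let $\om$ be a homotopy. In characteristic $0$ the inclusion
$\K \to \Om$ is a quasi-isomorphism, so $L \to L_{\Om}$ is a filtered
quasi-isomorphism. By (\ref{eqn:onto}), $\om$ is gauge equivalent in $L_{\Om}$ to
a constant element $\om' \in \MC(L)$. Applying $\sg_0$ and $\sg_1$, we see that
both $\om_0$ and $\om_1$ are gauge equivalent to $\om'$.
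\end{proof}

\begin{thm} \label{thm:main}
A filtered quasi-isomorphism $\Phi : L \to M$ of complete DG Lie algebras induces
a bijection $\MCb(L) \to \MCb(M)$.
\end{thm}

\begin{proof}
Since $\Phi_*$ commutes with $\sg_0$ and $\sg_1$, it takes homotopies to
homotopies. By Lemma \ref{lem:homotopy} it induces a function on gauge classes,
and this function is surjective by (\ref{eqn:onto}).

Now take $\om_0, \om_1 \in \MC(L)$ whose images are gauge equivalent, and choose
a homotopy $\chi \in \MC(M_{\Om})$ from $\Phi_*(\om_0)$ to $\Phi_*(\om_1)$. Let
\[ A := \Om , \qquad I := \opn{Ker}(\sg_0) \cap \opn{Ker}(\sg_1) , \qquad
\al := (1 - t) \om_0 + t \om_1 . \]
Here $A / I = \K \times \K$, so $L_I$ and $M_I$ consist of the elements killed by
both $\sg_0$ and $\sg_1$. As $\sg_i(\al) = \om_i$, both $\cur(\al)$ and
$\Phi_*(\al) - \chi$ are such elements. Lemma \ref{lem:lift} provides
$\om \in \MC(L_{\Om})$ with $\sg_i(\om) = \sg_i(\al) = \om_i$. By Lemma
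\ref{lem:homotopy}, $\om_0$ and $\om_1$ are gauge equivalent.
\end{proof}

In view of Example \ref{exa:param}, this proves Theorem \ref{thm:C}.

\section{The Reduced Deligne Groupoid and the Deligne $2$-Groupoid}
\label{sec:grpd}

For $\om \in \MC(L)$, let $Z_{\om}$ and $B_{\om}$ be the modules of cocycles and
coboundaries in degree $0$ of the complex $(L, \d_{\om})$. The module $B_{\om}$
need not be closed in $L^0$, which is why part (2) below needs an argument.

\begin{lem} \label{lem:aut}
Let $\om \in \MC(L)$.
\begin{enumerate}
\item The stabilizer of $\om$ in the gauge group is $\exp(Z_{\om})$.
\item For $\ga \in Z_{\om}$ we have
$e^{\ga} \exp(B_{\om}) = \exp(\ga + B_{\om})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $\sum_k \ad(\ga)^k / (k+1)!$ in (\ref{eqn:gauge}) induces the
identity on each $\gr^n L$, so it is injective. Hence $e^{\ga} \cdot \om = \om$
if and only if $\d_{\om} \ga = 0$.

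\medskip \noindent
(2) Let $P(x, y)$ be a formal Lie series with $P(x, 0) = 0$. Its homogeneous
components lie in the ideal generated by $y$, so they are linear combinations of
monomials $\ad(z_1) \cdots \ad(z_k)(y)$ with $z_i \in \{ x, y \}$. Substitute
$x = \ga$ and $y = \d_{\om} \be$, where $\be \in L^{-1}$. Both are cocycles of
degree $0$, so the operators $\ad(z_i)$ commute with $\d_{\om}$. Therefore
$P(\ga, \d_{\om} \be) = \d_{\om} \be'$, where $\be' \in L^{-1}$ is the convergent
series obtained by replacing the final $y$ of each monomial by $\be$. Thus
$P(\ga, B_{\om}) \subset B_{\om}$. The choices $P = \log(e^x e^y) - x$ and
$P = \log(e^{-x} e^{x+y})$ give the two inclusions.
\end{proof}

Taking $\ga \in B_{\om}$ in (2) shows that $\exp(B_{\om})$ is a subgroup of the
stabilizer. Conjugation by a gauge element $g$ carries it onto
$\exp(B_{g \cdot \om})$, since $\Ad(g)$ intertwines $\d_{\om}$ and
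$\d_{g \cdot \om}$. So the following definition, taken from
\cite[Section 2]{Ye}, makes sense.

\begin{dfn}
The {\em reduced Deligne groupoid} $\Delr(L)$ has object set $\MC(L)$. Its
morphisms $\om \to \om'$ are the cosets $g \exp(B_{\om})$ with
$g \cdot \om = \om'$, composed by multiplication in the gauge group. We write
$\Delr(\g, R) := \Delr(\m \hot \g)$.
\end{dfn}

By Lemma \ref{lem:aut} the exponential map induces a bijection, natural in
$(L, \om)$,
\begin{equation} \label{eqn:aut}
\mathrm{H}^0(L, \d_{\om}) \xrightarrow{\ \simeq\ }
\opn{Aut}_{\Delr(L)}(\om) .
\end{equation}

\begin{thm} \label{thm:red}
Let $\phi : L \to M$ be a DG Lie algebra homomorphism which is a filtered
quasi-isomorphism. Then\textup{:}
\begin{enumerate}
\item For every $\om \in \MC(L)$, the homomorphism
$\phi : (L, \d_{\om}) \to (M, \d_{\phi(\om)})$ is a quasi-isomorphism.
\item The functor $\Delr(L) \to \Delr(M)$ is an equivalence.
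\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(C, \pa)$ be the cone of this homomorphism. Twisting does not change the
differentials on $\gr^n$, so every $\gr^n C$ is acyclic. Given a cocycle
$z \in C$, Lemma \ref{lem:approx} applies to $E(x) := \pa x - z$, and shows that
$z$ is a coboundary.

\medskip \noindent
(2) The functor is bijective on isomorphism classes by Theorem \ref{thm:main},
and on automorphism groups by (1) and (\ref{eqn:aut}). A functor between
groupoids with these two properties is an equivalence.
\end{proof}

With Example \ref{exa:param}, this proves Theorem \ref{thm:A}.

Finally let $L = \m \hot \g$, with $R$ artinian or $\g$ of quasi quantum type. We
recall the definition of $\Deltwo(\g, R)$ from \cite{Ge} and
\cite[Section 6]{Ye}. Its objects are the MC elements, and its $1$-morphisms
$\om \to \om'$ are the gauge elements $g$ with $g \cdot \om = \om'$. Put
\[ \mathfrak{a}_{\om} := \opn{Coker}(\d_{\om} : L^{-2} \to L^{-1}) . \]
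The $2$-morphisms $g \Rightarrow g'$ are the symbols $e^a$, with
$a \in \mathfrak{a}_{\om}$ and $g' = g \, e^{\d_{\om} a}$. The hypothesis on
$(\g, R)$ serves to define the composition of $2$-morphisms, and plays no role
below. A morphism of $2$-groupoids is a {\em weak equivalence} if it is bijective
on $\pi_0$, and on $\pi_1$ and $\pi_2$ at every object.

\begin{thm} \label{thm:two}
Let $\phi : \g \to \h$ be a DG Lie algebra quasi-isomorphism, with $R$ artinian
or with $\g$ and $\h$ of quasi quantum type. Then
$\Deltwo(\g, R) \to \Deltwo(\h, R)$ is a weak equivalence.
\end{thm}

\begin{proof}
Two parallel $1$-morphisms out of $\om$ are joined by a $2$-morphism exactly when
they lie in the same coset of $\exp(B_{\om})$. So $\pi_0$ and $\pi_1$ are those
of $\Delr(\g, R)$, and Theorem \ref{thm:red}(2) applies to them. The group
$\pi_2$ at $\om$ consists of the $2$-morphisms $1 \Rightarrow 1$, namely the
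$e^a$ with $\d_{\om} a = 0$. It is thus in natural bijection with
$\mathrm{H}^{-1}(L, \d_{\om})$, and Theorem \ref{thm:red}(1) applies to it.
\end{proof}

\end{document}
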